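# Local minimax goodness-of-fit testing for counts in every ℓ_t norm and at every confidence level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chhor and Carpentier found the local minimax separation radius for testing binomial, Poisson and multinomial counts in ℓ_t distance, for 1 ≤ t ≤ 2 and a fixed risk η. They left t > 2 open. We determine the radius for every null and every t ∈ [1,∞], together with its dependence on η. For η ≤ 1/2 the constants are absolute. For t > 2 the rate changes form at every integer. As consequences, we close Waggoner's gap for ℓ_t uniformity testing and obtain the high-confidence form of the Valiant–Valiant theorem.

## 1. Introduction

### 1.1 Setting

Let $p_1\ge\dots\ge p_N\ge0$ be known. We observe $X=(X_1,\dots,X_N)$ from one of three models.

- **(Poi)** Independent $X_i\sim\mathrm{Poi}(nq_i)$, with $q\in[0,\infty)^N$.
- **(Bin)** Independent $X_i\sim\mathrm{Bin}(n,q_i)$, with $q\in[0,1]^N$. By symmetry we assume $p_1\le1/2$.
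- **(Mult)** $X\sim\mathrm{Mult}(n,q)$, with $p,q$ probability vectors. As in [1], distances are computed on coordinates $2,\dots,N$ unless stated otherwise.

The risk of a test is its type I error at $q=p$ plus its largest type II error over $\|q-p\|_t\ge\rho$. Let $\rho^*$ be the infimum of the $\rho$ for which some test has risk at most $\eta$.

Put $L=\lceil\log(1/\eta)\rceil$ and $\mu=np$. In (Mult), put instead $\mu=(np_2,\dots,np_N)$, renumbered from 1. In (Bin) and (Mult) we assume $n\ge L\vee2$.

Fix $\eta_0<1$ and let $0<\eta\le\eta_0$. Unless indicated otherwise, the constants $c,C$ and those in $\lesssim,\asymp$ depend **only on $\eta_0$**.

### 1.2 Previous results

The best known local results hold at a fixed risk.

- For $1\le t\le2$, Chhor and Carpentier [1] proved
$$n\rho^*\asymp_{\eta,t}1+\|\mu_{\le I}\|_{2t/(4-t)}^{1/2}+\|\mu_{>I}\|_1^{(2-t)/t},$$
where $I$ is the first index with $\sum_{i>I}\mu_i^2\le c_\eta$. This extends the case $t=1$ of Valiant and Valiant [2] and Balakrishnan and Wasserman [3].
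- For $t=\infty$, Kotekal, Chhor and Gao [4] found the rate in (Poi) and (Mult).

For $2<t<\infty$, Waggoner's bounds [5] do not match even for the uniform multinomial. The heteroscedastic Gaussian analogue was solved by Chhor, Mukherjee and Sen [6]. Worst-case two-sample problems for random graphs with $t>2$ are studied in [7, 8].

The optimal dependence on $\eta$ is known in $\ell_1$ for the worst-case null, by Diakonikolas, Gouleakis, Peebles and Price [9]. Kim [10] treats unequal error targets for the uniform null.

### 1.3 Results

For a finite nonincreasing sequence $\nu\ge0$, an integer $k\ge1$ and $\theta\in[-1/3,1)$, define
$$I_k(\nu)=\min\Big\{J\ge0:\sum_{i>J}\nu_i^{k+1}\le L\Big\},$$
$$U_{k,\theta}(\nu)=1+\frac1L\sum_{i\le I_k(\nu)}\nu_i^{k+\theta}+\Big(\frac1L\sum_{i>I_k(\nu)}\nu_i^k\Big)^{1-\theta}.$$
Also define
$$\Psi=\min\{u\ge L:\ u\log(1+u/\mu_j)\ge L+\log j\text{ whenever }\mu_j>0\}.$$
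Put $\bar n=n$ in (Bin) and $\bar n=\infty$ in the other two models.

**Theorem 1.** *In all three models, for every $p$, every $t\in[1,\infty]$ and every $\eta\le\eta_0$, we have $n\rho^*\asymp R_t$, where $R_t$ is as follows.*

*(a) If $1\le t<2$, put $r=2t/(4-t)$ and $I=I_1(\mu)$. Then*
$$R_t=L+\sqrt{L\|\mu\|_{t/(2-t)}}+L^{1/4}\|\mu_{\le I}\|_r^{1/2}+L^{1-1/t}\|\mu_{>I}\|_1^{(2-t)/t}.$$

*(b) If $2\le t\le\infty$, put $s=\min\{t,\lceil4\Psi\rceil,\bar n\}$, $k=\lfloor s\rfloor$ and $\theta=s-k$. Then*
$$R_t=(\Psi\wedge\bar n)+s\Big[L^2\,U_{k,\theta}\big((\mu_i/s)_{i>e^s}\big)\Big]^{1/(2t)}.$$

*If the distance in (Mult) includes the first coordinate, add $\sqrt{Lnp_1(1-p_1)}$ to $R_t$.*

At fixed $\eta$, this recovers the main theorem of [1] and the rates of [4]. Three things are new:

- the local rate for all $2<t<\infty$;
- its optimal dependence on $\eta$, for every null and every $t$;
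- uniformity in $t$, which may vary with $n$ and $N$.

For fixed $t$ the formula simplifies.

**Corollary 2.** *Fix $t=k+\theta$, with $k\ge2$ an integer and $0\le\theta<1$. In (Bin), assume $t\le n$. Then*
$$n\rho^*\asymp_t L+\sqrt{L\mu_1}+L^{\frac1{2t}}\|\mu\|_t^{1/2}+L^{\frac{1+\theta}{2t}}\Big(\sum_{i>I_k(\mu)}\mu_i^k\Big)^{\frac{1-\theta}{2t}}.$$

The Gaussian result [6] predicts the term $\|\mu\|_t^{1/2}$. The last term has no Gaussian counterpart and can be polynomially larger. For example, for the uniform multinomial at fixed $\eta$,
$$n\rho^*\asymp_{t,\eta}\begin{cases}1,& n\le N^{1-1/k},\\ (n^k/N^{k-1})^{(k+1-t)/(2t)},&N^{1-1/k}\le n\le N^{1-1/(k+1)},\\ \sqrt n\,N^{(1-t)/(2t)},&n\ge N^{1-1/(k+1)}.\end{cases}$$
This closes the gap in [5].

The next corollary is a common generalization of [2] and [9]. Let $p^{[y]}=(p_2,\dots,p_J)$, where $J\ge1$ is minimal with $\sum_{i>J}p_i\le y$.

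**Corollary 3.** *Consider (Mult) with $\ell_1$ separation $\rho\le c$, and put*
$$f(y)=\frac L\rho+\frac{L(1-p_1)+\sqrt L\,\|p^{[y]}\|_{2/3}}{\rho^2}.$$
*For risk $\eta$, $Cf(c\rho)$ samples suffice and $cf(C\rho)$ samples are necessary.*

**Credit for ideas.** For $t<2$, the weights and priors adapt those of [1, 2]. The maximum test and the single-spike prior follow [4]. Unbiased polynomial estimators and moment expansions of Poisson mixtures are standard; see, for example, [11]. Clipping to obtain exponential bounds from second moments follows Catoni [12]. The main new tools are Proposition 5 and the prior in Section 4.4.

## 2. Preliminaries

Sections 2–4 treat (Poi) and (Bin). Write
$$\lambda=nq,\qquad\Delta=\lambda-\mu,\qquad d(x,y)=(\sqrt x-\sqrt y)^2,\qquad d_i=d(\lambda_i,\mu_i).$$
Put $\Psi^\circ=\Psi\wedge\bar n$. Let $t^*=t/(2-t)$ for $t<2$ and $t^*=\infty$ otherwise, and set
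$$D=L+\sqrt{L\|\mu\|_{t^*}}.$$
We have $|\Delta_i|\le d_i+2\sqrt{\mu_id_i}$, with equality if $\Delta_i\ge0$. Hölder's inequality gives $\|(\mu_id_i)_i\|_{t/2}\le\|\mu\|_{t^*}\sum_i d_i$. Hence, for any index set $A$,
$$\sum_{i\in A}d_i\lesssim L\quad\Longrightarrow\quad\|\Delta_A\|_t\lesssim D.\tag{1}$$
The definition of $\Psi$, and $L\le n$ in (Bin), give
$$\mu_j(L+\log j)\le\Psi^2,\qquad D\le2\Psi^\circ\ \text{ if }t\ge2.\tag{2}$$

### Tail bounds

Let $Y$ be Poisson, or a sum of independent Bernoulli variables, with mean $m$. Chernoff's bound for the tail beyond $x$, on either side, is $\exp\{-(x\log(x/m)-x+m)\}$. Since $x\log(x/m)-x+m\ge d(x,m)$, we get
$$\mathbb P(d(Y,m)\ge y)\le2e^{-y},\qquad \mathbb Ee^{d(Y,m)/2}\le3.\tag{3}$$
If $y>m$, then $d(Y,m)\ge y$ forces $Y\ge y$, so
$$\mathbb P(d(Y,m)\ge y)\le(em/y)^y.\tag{4}$$
Chernoff's bound also gives
$$\mathbb P(|Y-m|\ge u)\le2\exp\{-\tfrac u2\log(1+u/m)\}.\tag{5}$$

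### A balancing parameter

Given $\nu,k,\theta$, let
$$F(y)=y^{1-\theta}\sum_i\nu_i^k(\nu_i\vee y)^\theta.$$
This function is continuous, tends to 0 at 0, and is strictly increasing unless $\nu=0$. Let $\tau$ be the largest $y\in(0,1]$ with $F(y)\le L$. Put
$$v_i=\nu_i^k(\nu_i\vee\tau)^\theta,\qquad W=\tau^{(\theta-1)/2}\ge1.$$
Then
$$\sum_iv_i\le LW^2,\quad\text{with equality if }\tau<1.\tag{6}$$

**Lemma 4.** *$W^2\asymp U_{k,\theta}(\nu)$, with absolute constants.*

*Proof.* Write $I=I_k(\nu)$ and $U=1+H+S^{1-\theta}$, where $H=L^{-1}\sum_{i\le I}\nu_i^{k+\theta}$ and $S=L^{-1}\sum_{i>I}\nu_i^k$. If $I\ge1$, minimality gives $L<\nu_I(\nu_I^k+LS)$. Therefore $\nu_i\ge1/(1+S)$ for all $i\le I$.

*Upper bound.* If $\tau\ge1/(2+2S)$, then $W^2\le(2+2S)^{1-\theta}\lesssim U$. Otherwise (6) is an equality, and
$$W^2\le H+S^{1-\theta}+S\tau^\theta\le U+W^2/2.$$
Here, for $i>I$, we used $v_i\le\nu_i^k\tau^\theta$ when $\theta<0$. When $\theta\ge0$ we used $v_i\le\nu_i^k\tau^\theta+\nu_i^{k+\theta}$ and Hölder's inequality in the form
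$$L^{-1}\sum_{i>I}\nu_i^{k+\theta}\le S^{1-\theta}.\tag{7}$$

*Lower bound.* Suppose $S>2$. The indices $i>I$ with $\nu_i>2/S$ contribute at most $LS/2$ to $\sum_{i>I}\nu_i^k$. Hence $F(2/S)\ge L$ and $\tau\le2/S$. So in all cases $\tau\le3/(1+S)$, which gives $W^2\gtrsim1+S^{1-\theta}$. It also gives $\tau\le3\nu_i$ for $i\le I$, so $W^2\ge L^{-1}\sum_{i\le I}v_i\gtrsim H$. ∎

We use the lemma in two ways.

**For $t<2$**, take $\nu=\mu$, $k=1$ and $\theta=r-1$. Then $W^{1/r}=\tau^{1-2/t}$ and $1/t-1/(2r)=1/4$. Therefore
$$R_t\asymp D+(L\tau^{t-2})^{1/t},\tag{8}$$
and (6) reads
$$\tau^2\sum_{\mu_i\ge\tau}(\mu_i/\tau)^r+\tau\sum_{\mu_i<\tau}\mu_i\le L,\quad\text{with equality if }\tau<1.\tag{9}$$

**For $t\ge2$**, take $\nu_i=\mu_i/s$ for $i>e^s$, with $k+\theta=s$, and put $\sigma_i=\sqrt{\nu_i\vee\tau}$. Then
$$R_t\asymp\Psi^\circ+s(LW)^{1/t}.\tag{10}$$
If $s=\lceil4\Psi\rceil$ and $i>e^s$, then $\mu_i\le\Psi/(i^{1/\Psi}-1)\le2\Psi i^{-1/\Psi}$, so $\nu_i^s\le i^{-4}$. Thus
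$$s=\lceil4\Psi\rceil\quad\Longrightarrow\quad\sum_{i>e^s}\nu_i^s\le1\ \text{ and }\ W=1.\tag{11}$$

## 3. Upper bounds

Say that a test *certifies* a property of $\lambda$ if both of the following hold:

- under the null, it rejects with probability at most $2e^{-8L}$;
- under any $\lambda$ violating the property, it accepts with probability at most $2e^{-8L}$.

We will combine at most five tests, rejecting if any of them rejects. If the certified properties together imply $\|\Delta\|_t<CR_t$, then the risk at radius $CR_t/n$ is at most $12e^{-8L}<\eta$.

### 3.1 A weighted moment test

**Proposition 5.** *Let $a\ge1$, and let $m$ be an integer with $2\le m\le(2a)\wedge\bar n$. Put $\nu_i=\mu_i/a$ and $x_i=\Delta_i/a$. Let $J$ be an index set with weights $\omega_i>0$ such that*

- *$\sum_J\omega_i^2\nu_i^m\le L$;*
- *$\omega_i\le1$ whenever $\nu_i\le1$;*
- *if $m$ is odd, then $\nu_i\le1$ on $J$.*

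*Then there is a test certifying that some $A\subset J$ satisfies*
$$\sum_Ad_i\le512L,\qquad\sum_{J\setminus A}\omega_i|x_i|^m\le C^aL,$$
*where $C$ is an absolute constant.*

*Proof.* Put $\beta_i=\omega_i^2\nu_i^m$, $f_i=\omega_i|x_i|^m$ and $J_0=\{i\in J:\beta_i>1\}$. Then $|J_0|\le L$, and $\omega_i\le1$ outside $J_0$.

**Step 1: large coordinates.** On $J_0$ set $y_i=8$. Elsewhere set
$$y_i=8az_i,\qquad z_i=\frac{\omega_i^{-1/m}}{1\vee\sqrt{\nu_i}}\ge1.$$
We claim that $\mathbb P_\mu(d(X_i,\mu_i)\ge y_i)\le2\beta_i^2$. This is trivial on $J_0$. Outside $J_0$ there are two cases.

- If $\nu_i>1$, then $z_i=\beta_i^{-1/(2m)}$, and (3) gives the bound $2e^{-8az_i}\le2z_i^{-4m}=2\beta_i^2$.
- If $\nu_i\le1$, then (4) gives the bound $(\nu_i/z_i)^{4m}\le\beta_i^2$.

Define
$$Z=\sum_Jd(X_i,\mu_i)\mathbf 1\{d(X_i,\mu_i)\ge y_i\},$$
and reject if $Z\ge44L$. By Cauchy–Schwarz and (3),
$$\mathbb E_\mu e^{Z/4}\le\prod_J(1+\sqrt6\,\beta_i)\le e^{3L}.$$
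So the null rejection probability is at most $e^{-8L}$.

For a given $\lambda$, let $A_1=\{i\in J:d_i\ge4y_i\}$. For $i\in A_1$, the $i$-th summand of $Z$ is at least $d_i/4-d(X_i,\lambda_i)$. Indeed, if this quantity is positive, the triangle inequality for $\sqrt d$ gives $d(X_i,\mu_i)\ge d_i/4\ge y_i$.

By (3), with probability at least $1-e^{-8L}$,
$$\sum_{A_1}d(X_i,\lambda_i)\le2|A_1|\log3+16L.$$
Since $d_i\ge32$ on $A_1$, on this event $Z\ge\frac18\sum_{A_1}d_i-16L$. The test then rejects if $\sum_{A_1}d_i\ge480L$.

It remains to treat $\sum_{A_1}d_i<480L$. Put $A=A_1\cup J_0$. Then $|A|\le16L$ and $\sum_Ad_i\le512L$. For $i\in J\setminus A$ we have $d_i<32az_i$, so
$$|x_i|\le32z_i+2\sqrt{32\nu_iz_i}\le44\,\omega_i^{-1/m},\qquad f_i\le44^m.\tag{12}$$

**Step 2: polynomial estimators.** Drop the index $i$, and write $(X)_l$ for the falling factorial. Let $c_l=1$ in (Poi) and $c_l=n^l/(n)_l$ in (Bin). For $j\le m$,
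$$H_j^\mu=\sum_{l=0}^j\binom jl(-\mu)^{j-l}c_l(X)_l$$
has mean $\Delta^j$, and $H_j^\mu=\sum_l\binom jl\Delta^{j-l}H_l^\lambda$.

The $H_l^\lambda$ are the Charlier or Krawtchouk polynomials. Their second moments under $\lambda$ are $l!\lambda^l$ and $n^{2l}(q(1-q))^l/\binom nl$ respectively. Both are at most $(l\lambda)^l$. By Minkowski's inequality and $j\le2a$,
$$\mathbb E_\lambda(a^{-j}H_j^\mu)^2\le\big(|x|+\sqrt{2(\nu+|x|)}\big)^{2j}\le C^a(|x|^{2j}+|x|^j+\nu^j).\tag{13}$$
Set
$$Y=\begin{cases}\omega a^{-m}H_m^\mu,&m\text{ even},\\ \omega\,(a^{-m}H_m^\mu+2\nu a^{1-m}H_{m-1}^\mu),&m\text{ odd}.\end{cases}$$
Then $\mathbb E_\mu Y=0$ and $\mathbb E_\lambda Y\ge f$. For odd $m$, the inequality holds because $x\ge-\nu$ implies $x^{m-1}(x+2\nu)\ge|x|^m$.

By (13), together with Young's inequality and $\nu\le1$ in the odd case,
$$\mathbb E_\lambda Y^2\le C^a\omega^2(|x|^{2m}+|x|^m+\nu^m)=C^a(f^2+\omega f+\beta).$$
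In view of (12), there is $B=C_1^a\ge1$, with $C_1$ absolute, such that
$$\mathbb E_\mu Y_i^2\le B\beta_i\quad(i\in J),\qquad\mathbb E_\lambda Y_i^2\le B(f_i+\beta_i)\quad(i\in J\setminus A).$$

**Step 3: clipping.** Let $\phi(y)=\max(-1,\min(1,y))$. For all real $y$, $e^{\pm\phi(y)}\le1\pm y+y^2$. Put
$$T=\sum_J\phi\big(Y_i/(2B)\big),$$
and also reject if $T\ge9L$. Since $\mathbb E_\mu e^T\le e^L$, this adds at most $e^{-8L}$ to the type I error.

Under $\lambda$, bound the summands in $A$ using $|\phi|\le1$. Then
$$\log\mathbb E_\lambda e^{-T}\le|A|+\sum_{J\setminus A}\Big(-\frac{f_i}{2B}+\frac{f_i+\beta_i}{4B}\Big)\le17L-\frac1{4B}\sum_{J\setminus A}f_i.$$
If $\sum_{J\setminus A}f_i\ge136BL$, Markov's inequality gives $\mathbb P_\lambda(T<9L)\le e^{-8L}$. ∎

### 3.2 The case $t<2$

Apply Proposition 5 to all coordinates, with $a=1$, $m=2$ and $\omega_i=(\tau/(\mu_i\vee\tau))^{1-r/2}$. Its hypotheses follow from (9). By (1), we certify that for some $A$,
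$$\|\Delta_A\|_t\lesssim D,\qquad\sum_{i\notin A}\omega_i\Delta_i^2\lesssim L.$$
Since $(1-r/2)t/(2-t)=r$, Hölder's inequality and (9) give
$$\sum_{i\notin A,\ \mu_i\ge\tau}|\Delta_i|^t\lesssim L^{t/2}\Big(\sum_{\mu_i\ge\tau}(\mu_i/\tau)^r\Big)^{1-t/2}\le L\tau^{t-2}.$$

Let $E=\{i:\mu_i<\tau\}$. Also reject if $d(\sum_EX_i,\sum_E\mu_i)\ge8L$. By (3), this certifies $d(\sum_E\lambda_i,\sum_E\mu_i)\le32L$. As $\sum_E\mu_i\le L/\tau$, it follows that $\|\Delta_E\|_1\lesssim L/\tau$. Since $\omega_i=1$ on $E$,
$$\|\Delta_{E\setminus A}\|_t^t\le\|\Delta_E\|_1^{2-t}\|\Delta_{E\setminus A}\|_2^{2t-2}\lesssim L\tau^{t-2}.$$
By (8), $\|\Delta\|_t\lesssim R_t$.

### 3.3 The case $t\ge2$

**Coordinates $i\le e^s$.** Reject if $\|X-\mu\|_\infty\ge20\Psi$. By (5), the null rejection probability is at most $2\sum_je^{-10(L+\log j)}\le e^{-8L}$.

Suppose $|\Delta_j|\ge200\Psi$ for some $j$. By (2) and (3), with probability at least $1-2e^{-8L}$,
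$$|X_j-\lambda_j|\le8L+2\sqrt{8L\lambda_j}\le8\Psi+6\sqrt{\Psi^2+\Psi|\Delta_j|}\le|\Delta_j|/2,$$
and the test rejects. Since also $\|\Delta\|_\infty\le\bar n$, we certify $\|\Delta\|_\infty\le200\Psi^\circ$. The coordinates $i\le e^s$ then have $\ell_t$ norm at most $200e\Psi^\circ$.

**Coordinates $i>e^s$.** Apply Proposition 5 with $a=s$ and $\omega_i=\sigma_i^{s-m}/W$, at most four times:

- on $J=\{i>e^s:\nu_i\le1\}$, with $m\in\{\lfloor s\rfloor,\lceil s\rceil\}$;
- on $J=\{i>e^s:\nu_i>1\}$, if it is nonempty, with $m\in\{2\lfloor s/2\rfloor,\,2\lfloor s/2\rfloor+2\}$.

We check the hypotheses. In each case $m\le2s$ and $\omega_i^2\nu_i^m\le v_i/W^2$, so (6) applies. On the first set, $\sqrt\tau\le\sigma_i\le1$ gives $\omega_i\le1$. In (Bin), $\lceil s\rceil\le n$, and the second set is nonempty only if $n>2s$.

For either pair $m_-\le s\le m_+$,
$$|x|^s\le\sigma^{s-m_-}|x|^{m_-}+\sigma^{s-m_+}|x|^{m_+}.$$
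Let $A$ be the union of the exceptional sets. By (1) and (2), we have certified
$$\|\Delta_A\|_t\lesssim\Psi^\circ,\qquad\sum_{i>e^s,\ i\notin A}|\Delta_i/s|^s\le4C^sLW.$$
The second inequality bounds the $\ell_t$ norm of these remaining coordinates by a constant times $s(LW)^{1/t}$:

- If $s=t$, take $t$-th roots.
- If $s=\bar n<t$, then $|\Delta_i/s|\le1$, so increasing the exponent from $s$ to $t$ only decreases the sum. For $t=\infty$ the bound is simply $|\Delta_i|\le s$.
- If $s=\lceil4\Psi\rceil$, then $W=1$ by (11), and $s\ge4L$. Even the $\ell_s$ norm is then $\lesssim sL^{1/s}\lesssim s$.

By (10), this proves the upper bound.

## 4. Lower bounds

Write $\mathrm{Aff}(P,Q)=\sum_x\sqrt{P(x)Q(x)}$ and $h^2=2-2\,\mathrm{Aff}$. Affinity is multiplicative over products and cannot decrease under a Markov kernel. We use the standard inequalities
$$1-\mathrm{Aff}\le\mathrm{TV}\le\sqrt{1-\mathrm{Aff}^2},\qquad\mathrm{Aff}\ge(1+\chi^2)^{-1/2},\qquad\mathrm{Aff}\ge e^{-h^2}\ \text{ if }h^2\le1.$$
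We also use the following Chernoff bound. If $S$ is a sum of independent variables with values in $[0,b]$, then
$$\mathbb P(S\le\mathbb ES/2)\le e^{-\mathbb ES/(8b)}.\tag{14}$$

Call a quantity $R$ *hard* if, for each $\varepsilon\in(0,1/16]$, there is a prior $\Pi$ on $\lambda$ whose mixture $P_\Pi$ satisfies
$$\mathrm{Aff}(P_\mu,P_\Pi)\ge e^{-\varepsilon L},\qquad\Pi(\|\Delta\|_t<c_\varepsilon R)\le e^{-L/\varepsilon}.$$
Here $c_\varepsilon>0$ must depend only on $\varepsilon$.

If $R$ is hard, then every test at radius $c_\varepsilon R/n$, randomized or not, has risk at least
$$1-\sqrt{1-e^{-2\varepsilon L}}-e^{-L/\varepsilon}>\sqrt\eta,\tag{15}$$
provided $\varepsilon$ is small in terms of $\eta_0$. To see the inequality for $L\ge8$, note that the left side is at least $\frac12e^{-L/8}-e^{-16L}>e^{-(L-1)/2}$. For $L<8$, the left side tends to 1 as $\varepsilon\to0$.

A sum of two hard quantities is hard, since we can use the prior for the larger one. So it suffices to treat each term of (8) and (10).

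**From (Poi) to (Bin).** Given $X_i\sim\mathrm{Poi}(\mu_i+\Delta_i)$, add an independent Poisson variable with mean $-n\log(1-p_i)-\mu_i\ge0$. Throw that many balls uniformly into $n$ boxes and count the nonempty boxes. The count is $\mathrm{Bin}(n,q_i)$, where
$$1-q_i=(1-p_i)e^{-\Delta_i/n}.$$
Applied independently to each coordinate, this kernel maps the Poisson null to the binomial null. If $|\Delta_i|\le n$, then $n|q_i-p_i|\ge|\Delta_i|/4$.

When $\mu$, $s$ and $\Psi^\circ$ come from (Bin), every Poisson prior below satisfies $\|\Delta\|_\infty\le n$, and so transfers to (Bin). We therefore work with Poisson data, except in the last case of Section 4.4.

### 4.1 A one-dimensional estimate

**Lemma 6.** *Let $\mu,g>0$, $\xi\sim\mathrm{Ber}(\pi)$ and $g\pi\le\mu$. Let $P=\mathrm{Poi}(\mu)$, and let $Q$ be the mixture of $\mathrm{Poi}(\mu+g(\xi-\pi))$ over $\xi$. For every $k\in\{1,2,\dots,\infty\}$,*
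$$h^2(P,Q)\le4\pi^2\sum_{2\le j\le k}\frac{(g^2/\mu)^j}{j!}+2\pi\sum_{j>k}\frac{(2g)^j}{j!}.$$

*Proof.* Let $\nabla f(x)=f(x-1)-f(x)$. Taylor expansion in the Poisson mean gives
$$Q-P=\sum_{j\ge2}\frac{m_j}{j!}\nabla^jP,\qquad m_j=g^j\,\mathbb E(\xi-\pi)^j,\qquad|m_j|\le\pi g^j.$$
We have $\|\nabla^jP\|_1\le2^j$. Comparing coefficients in $\sum_xP_{\mu+a}P_{\mu+b}/P_\mu=e^{ab/\mu}$ shows that the $\nabla^jP$ are orthogonal for the weight $1/P$, with squared norms $j!/\mu^j$.

Write $Q-P=G+E$, where $G$ contains the terms $j\le k$. Considering separately $|G|\ge|E|$ and $|G|<|E|$, we get pointwise
$$(\sqrt Q-\sqrt P)^2\le\min\{(Q-P)^2/P,\ |Q-P|\}\le4G^2/P+2|E|.$$
Summing over $x$ finishes the proof. ∎

### 4.2 The terms $D$ and $\Psi^\circ$

**$D$ is hard.** For a fixed $\lambda\ge\mu$, the affinity is $\exp(-\frac12\sum d_i)$, and $\Delta_i=d_i+2\sqrt{\mu_id_i}$. Take $\sum d_i=2\varepsilon L$. Putting all of this on coordinate 1 gives $\|\Delta\|_t\ge c_\varepsilon(L+\sqrt{L\mu_1})$. For $t<2$ and $\mu\neq0$, taking $d_i\propto\mu_i^{t^*}$ gives $\|\Delta\|_t\ge c_\varepsilon\sqrt{L\|\mu\|_{t^*}}$.

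**$\Psi^\circ$ is hard.** We may assume $\Psi>L$. Then $\Psi\log(1+\Psi/\mu_j)=L+\log j$ for some $j$. Let $K\ge1$ be large in terms of $\varepsilon$.

If $\log j\le KL$, then $\Psi^2/(\Psi+\mu_1)\le(K+1)L$. Hence $\Psi\le(K+1)D$, and the previous priors suffice.

Otherwise, add $g=b\Psi^\circ$ to one uniformly chosen coordinate among the first $j$, where $b\le1$ is small in terms of $\varepsilon$. To bound the total variation, we may replace $\mu_1,\dots,\mu_j$ by $\mu_j$, because adding independent Poisson noise restores the original experiment.

Let $P=\mathrm{Poi}(\mu_j)$, $Q=\mathrm{Poi}(\mu_j+g)$ and $Z=Q/P$. The likelihood ratio of the mixture is the average $\bar Z$ of $j$ independent copies of $Z$. We have
$$\mathbb E_Q\log Z\le g\log(1+g/\mu_j)\le2b\log j,\qquad\mathbb E_Q(\log Z)_-\le1.$$
Markov's inequality gives $Q(Z>\sqrt j)\le4b+2/\log j$. The truncated variable $Z\mathbf 1\{Z\le\sqrt j\}$ has second moment at most $\sqrt j$ under $P$. Therefore
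$$\mathbb E_P|\bar Z-1|\le j^{-1/4}+2Q(Z>\sqrt j)\le j^{-1/4}+8b+4/\log j\le\varepsilon.$$
So the affinity is at least $1-\varepsilon/2\ge e^{-\varepsilon L}$.

### 4.3 The remaining term for $t<2$

If $\tau^2>\varepsilon/32$, then $(L\tau^{t-2})^{1/t}\le C_\varepsilon L$, which is already covered. Otherwise (9) is an equality, so one of its two terms is at least $L/2$.

*If the first term is at least $L/2$*, perturb each coordinate with $\mu_i\ge\tau$ by an independent random sign times
$$g_i=\varepsilon\tau(\mu_i/\tau)^{2/(4-t)}\le\mu_i.$$
Then
$$1+\chi^2=\prod_i\cosh(g_i^2/\mu_i)\le\exp\Big(\frac{\varepsilon^4}2\tau^2\sum_{\mu_i\ge\tau}(\mu_i/\tau)^r\Big)\le e^{\varepsilon L},$$
while $\|\Delta\|_t^t\ge\varepsilon^tL\tau^{t-2}/2$.

*If the second term is at least $L/2$*, perturb each coordinate with $0<\mu_i<\tau$ by $\varepsilon\tau(\xi_i-\pi_i)$. Here the $\xi_i\sim\mathrm{Ber}(\pi_i)$ are independent, and $\pi_i=\mu_i/(2\tau)$. Lemma 6 with $k=1$ gives $h_i^2\le4\varepsilon^2\tau\mu_i$, so the affinity is at least $e^{-\varepsilon L}$.

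Also $\sum\pi_i\ge L/(4\tau^2)$. By (14), with probability at least $1-e^{-L/\varepsilon}$,
$$\|\Delta\|_t^t\ge(\varepsilon\tau/2)^t\,L/(8\tau^2).$$
Thus (8) is hard.

### 4.4 The remaining term for $t\ge2$

Let $\bar\sigma=1\vee\max_{i>e^s}\sqrt{\nu_i}$. We first show that
$$s\bar\sigma L^{1/s}\lesssim\Psi^\circ.\tag{16}$$
If $L\le e^s$, this follows from $s\le5\Psi^\circ$ and from $\sqrt{s\mu_i}\le\Psi^\circ$ for $i>e^s$; the latter uses (2). If $L>e^s$, then $sL^{2/s}\le2L$, since $y\mapsto yL^{2/y}$ decreases on $[2,2\log L]$. The left side of (16) is then at most $2L+\sqrt{2L\mu_1}\lesssim\Psi^\circ$.

Put $K=7e^2/\varepsilon$. If $W\le(K\bar\sigma)^s$, then (16) gives $s(LW)^{1/t}\lesssim K\Psi^\circ$, which is already covered. So assume
$$W>(K\bar\sigma)^s.$$
Then $\sum v_i=LW^2$ by (6). By (11), either $s=t$ or $s=\bar n<t$.

**Case $s=t$.** Put $\delta=\varepsilon e^{-2s}/6$. Independently for each $i>e^s$ with $\mu_i>0$, set
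$$\Delta_i=s\sigma_i(\xi_i-\pi_i),\qquad\xi_i\sim\mathrm{Ber}(\pi_i),\qquad\pi_i=\frac{\delta v_i}{\sigma_i^sW}.$$
Since $v_i\le\nu_i\sigma_i^{2s-2}\le\sigma_i^{2s}$ and $W\ge\bar\sigma^s$, we have $\pi_i\le\delta$ and $\sigma_i\pi_i\le\nu_i$. So all the means are nonnegative.

If $\nu_i\ge\tau$, then $v_i=\sigma_i^{2s}$ and $(s\sigma_i)^2/\mu_i=s$. Lemma 6 with cutoff $\infty$ gives
$$h_i^2\le4e^s\pi_i^2=4\delta^2e^sv_i/W^2.$$
If $\nu_i<\tau$, then $\sigma_i=\sqrt\tau$ and $v_i=\nu_i^k\tau^\theta$. Lemma 6 with cutoff $k=\lfloor s\rfloor$ gives
$$h_i^2\le4\pi_i^2e^s(\tau/\nu_i)^k+2\pi_ie^{2s}\tau^{(k+1)/2}=(4\delta^2e^s+2\delta e^{2s})\,v_i/W^2.$$
The equality uses $W=\tau^{(\theta-1)/2}$. In both cases $h_i^2\le\varepsilon v_i/W^2\le1$. Hence the affinity is at least $e^{-\varepsilon L}$.

The sum $\sum\xi_i\sigma_i^s$ has mean $\delta LW$, and its terms are at most $WK^{-s}$. By (14), it exceeds $\delta LW/2$ except with probability $e^{-\delta K^sL/8}\le e^{-L/\varepsilon}$. When it does,
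$$\|\Delta\|_s\ge\frac s2\Big(\frac{\delta LW}2\Big)^{1/s}\ge c_\varepsilon s(LW)^{1/s}.$$
The factor $e^{-2s}$ in $\delta$ costs only $e^{-2}$ after taking the $s$-th root, so $c_\varepsilon$ does not depend on $t$.

**Case $s=n<t$, in (Bin).** Here $\nu_i=p_i$ and $v_i=p_i^n$. We work directly with binomial data. Independently for each $i>e^n$ with $p_i>0$, set
$$q_i=p_i+(\xi_i-\pi_i)/2\in[0,1],\qquad\xi_i\sim\mathrm{Ber}(\pi_i),\qquad\pi_i=\varepsilon p_i^n/W.$$
Let $q_i'$ be an independent copy of $q_i$. The linear term below vanishes, so
$$\chi_i^2=\mathbb E\Big(1+\frac{(q_i-p_i)(q_i'-p_i)}{p_i(1-p_i)}\Big)^n-1\le\pi_i^2\Big(1+\frac1{2p_i}\Big)^n\le\frac{\pi_i^2}{p_i^n}=\frac{\varepsilon^2v_i}{W^2}.$$
Hence the affinity is at least $e^{-\varepsilon L}$. Since $\sum\pi_i=\varepsilon LW$ and $W\ge K^2$, (14) gives
$$\|\Delta\|_t\ge\frac n4(\varepsilon LW/2)^{1/t}$$
with probability at least $1-e^{-L/\varepsilon}$.

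This proves Theorem 1 for (Poi) and (Bin). ∎

## 5. The multinomial model

In this section $R_t$ is the Poisson rate of $\mu=(np_2,\dots,np_N)$, and $\|\cdot\|$ is the $\ell_t$ norm on coordinates $2,\dots,N$.

**Upper bound.** Draw $M\sim\mathrm{Poi}(e^{-6}n)$. Except with probability $e^{-5n}\le e^{-5L}$, we have $M\le n$ and can retain $M$ of the observations at random. Add independent Poisson counts with means $(1-e^{-6})\mu$ to coordinates $2,\dots,N$.

Up to the exceptional event, this simulates (Poi) with mean $\mu+e^{-6}\Delta$. Section 3 gives a randomized test at radius $CR_t/n$ with risk at most $12e^{-8L}+2e^{-5L}$. To derandomize, reject when the conditional rejection probability given $X$ is at least $1/2$. This at most doubles the risk, which stays below $\eta/2$.

**A two-point bound.** Let $S$ be a set with $0<p(S)\le1/2$. Multiply $p$ on $S$ by $1+\delta$, where $\delta=\sqrt{\varepsilon L/(np(S))}$, and rescale $p$ off $S$ to obtain a probability vector $q$. This is possible because $L\le n$. For one observation,
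$$\chi^2(q\,\|\,p)=\frac{\delta^2p(S)}{1-p(S)}\le\frac{2\varepsilon L}n.$$
So the $n$-sample affinity is at least $e^{-\varepsilon L}$, and (15) applies.

Take $S$ to be the even indices. Then $p(S)\le1/2$ and $\|p_S\|\ge\|p\|/2$. We obtain
$$n\rho^*\gtrsim\sqrt{nL}\,\|p\|,\tag{17}$$
which is trivial if $p(S)=0$.

**Lower bound.** Suppose a multinomial test $\varphi$ has risk at most $\eta$ at radius $\rho$. Choose $\kappa$, depending only on $\eta_0$, so that $\eta+4e^{-\kappa L}\le\sqrt\eta$. Put $K=(1+\sqrt\kappa)^2$. We build a test of the Poisson null $K\mu$ on coordinates $2,\dots,N$.

Append an independent first count with law $\mathrm{Poi}(Knp_1)$. Let $\lambda$ be the full mean vector, $\Lambda=\sum_i\lambda_i$, and $M$ the total count. Reject if $d(M,Kn)\ge\kappa L$. Otherwise $M\ge n$, and we apply $\varphi$ to $n$ of the $M$ points, chosen at random. These points are i.i.d. with law $q=\lambda/\Lambda$.

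If $d(\Lambda,Kn)\ge4\kappa L$, the first step rejects with probability at least $1-2e^{-\kappa L}$, by (3). Otherwise $|\Lambda-Kn|\lesssim\sqrt{nL}\le n$. In that case the identity
$$\lambda-Knp=\Lambda(q-p)+(\Lambda-Kn)p$$
gives $\|\lambda-Knp\|\lesssim n\|q-p\|+\sqrt{nL}\,\|p\|$. So our test has risk at most $\sqrt\eta$ against
$$\|\lambda-Knp\|\ge C\big(n\rho+\sqrt{nL}\,\|p\|\big).$$

Adding independent $\mathrm{Poi}((K-1)\mu_i)$ noise shows that $R_t$ is also hard for the null $K\mu$. By (15), $R_t\lesssim n\rho+\sqrt{nL}\,\|p\|$. Letting $\rho\downarrow\rho^*$ and using (17) gives $R_t\lesssim n\rho^*$.

**Including the first coordinate.** Let $S$ be whichever of $\{1\}$ and its complement has smaller null mass, so that $p(S)\asymp p_1(1-p_1)$. The two-point bound gives the additional lower bound $\sqrt{Lnp(S)}$. Conversely, rejecting when $d(\sum_SX_i,np(S))\ge8L$ certifies
$$n|q_1-p_1|\lesssim L+\sqrt{Lnp(S)}.$$
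This completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 2.** By (7), the claimed rate is comparable to
$$R'=D+\big(L^2U_{k,\theta}(\mu)\big)^{1/(2t)}.$$
We first bound $\Psi$. Let $g_j(u)=u\log(1+u/\mu_j)$, which is superadditive. We have $g_j(D)\ge D^2/(D+\mu_1)\ge L$. For $u=t+\sqrt{t\|\mu\|_t}$, Bernoulli's inequality and $\mu_j\le j^{-1/t}\|\mu\|_t$ give
$$g_j(u)\ge t\log\big(1+u^2/(t\mu_j)\big)\ge\log j.$$
Hence $D/2\le\Psi^\circ\le D+u\lesssim_tR'$.

Suppose $s=t$. For $\theta\ge0$, Lemma 4 implies
$$U_{k,\theta}(\nu)\asymp\min_{0<y\le1}\Big\{y^{\theta-1}+\frac1L\sum_i\nu_i^k(\nu_i\vee y)^\theta\Big\}.$$
Indeed, the first term decreases in $y$ and the second is nondecreasing, so by (6) the minimum lies between $W^2$ and $2W^2$.

Dividing $\mu$ by $t$ changes this minimum by a factor of at most $t^t$. Deleting the coordinates $i\le e^t$ changes it by at most $e^t(1+\mu_1^t)/L$, which changes the rate by $O_t(D)$. Thus $R_t\asymp_tR'$.

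If $s<t$, then $s=\lceil4\Psi\rceil\le k$. By (2) and (11), both $L$ and $\|\mu\|_k$ are $O_t(1)$. Hence $R_t\asymp_t1\asymp_tR'$. ∎

**Proof of Corollary 3.** Omitting the first coordinate changes the $\ell_1$ distance by a factor of at most 2. Also $D=L+\sqrt{Ln(1-p_1)}$.

For $t=1$, the $i$-th term in (9) is $\min(\tau^{4/3}\mu_i^{2/3},\tau\mu_i)$. So for every cutoff $J$,
$$L/\tau\lesssim L+L^{1/4}\|\mu_{\le J}\|_{2/3}^{1/2}+\|\mu_{>J}\|_1.$$
Choose the first $J$ with $\|\mu_{>J}\|_1\le cn\rho$. Then (8) gives sufficiency.

Conversely, suppose $n$ samples suffice. Applying Theorem 1 with sample size $n\vee L\vee2$ gives $n\vee L\vee2\gtrsim L/\rho$. For small $\rho$ this forces $n\ge L\vee2$, and so $R_1\lesssim n\rho$. The last term of $R_1$ shows that $\mu_{\le I}/n$ contains all the entries of $p^{[C\rho]}$. The first three terms then give $n\gtrsim f(C\rho)$. ∎
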